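\documentclass[preprint,amsmath,amssymb,aps]{revtex4-2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Thermal Casimir effect in the Bose gas with arbitrary linear spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermal Casimir force in the ideal Bose gas with an arbitrary spin-orbit (S-O) coupling linear in momentum, in dimensionality $d=2$ and $d=3$, for any orientation of the walls. For the upper branch in a periodic slab, studied before for pure Rashba coupling and principal orientations, we prove attraction at every separation $D$ and every fugacity. We obtain all decay exponents and amplitudes. The known $D^{-3/2}$ law for the Casimir energy of the Rashba gas turns out to be exceptional: any tilt of the walls changes it to $D^{-4}$, through a crossover which we compute. We then treat hard walls, which mix the two branches. Near the bottom of the spectrum the force is attractive and proportional to $D^{-c}$, where $c$ is the codimension of the set of dispersion minima, and we derive its scaling function. For Rashba coupling it decays as $1/D$ in $d=2$ and as $1/D^2$ in $d=3$, although no condensate is present.
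\end{abstract}

\maketitle

\section{Introduction}

Laser fields make it possible to couple the pseudospin of neutral atoms to their momentum, and a wide range of such S-O couplings has been proposed or realized \cite{Reviews}. The resulting dispersion relations may have cusps, as well as minima degenerate on a ring or a sphere. This strongly affects Bose-Einstein condensation (BEC) \cite{Stanescu,JN}. It should also affect the thermal Casimir force, which is well understood for bosons without S-O coupling \cite{MZ,GD,DR,DD} and is known to be sensitive to anisotropy of the dispersion \cite{BDS,LJ}. The interaction of two impurities in an S-O coupled condensate was analyzed in Ref.~\cite{He}.

The slab problem was first addressed by Napi\'orkowski and Jakubczyk \cite{NJ}. They considered pure Rashba coupling, periodic boundary conditions and a condensate in the upper branch of the spectrum. For $D$ large compared to the thermal wavelength they found attraction. The Casimir energy decays as $D^{-1}$ in $d=2$. In $d=3$ it decays as $D^{-4}$ or $D^{-3/2}$, for walls perpendicular or parallel to the S-O axis, respectively. Other couplings were left as an open problem, and we know of no later treatment. Three questions arise: (i) whether attraction holds for all couplings and separations; (ii) what fixes the exponents, and which of them survives a tilt of the walls; (iii) what happens between impenetrable walls, where the two branches are no longer independent.

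In this paper we answer these questions for every coupling linear in momentum. The main results are the sign property (\ref{sign}), the uniform asymptotic formula (\ref{uniform}) with its consequences in Table~\ref{tab1}, and the hard-wall scaling law (\ref{main}). The mechanism behind the last result, enhancement of the force by a continuum of soft modes, was identified by Uchida \cite{Uchida} for a classical isotropic scalar field (see also Ref.~\cite{DMP}). Here it is established for a quantum two-component gas, with minima of any codimension and walls of any orientation.

The model is defined in Sec.~II, and the required bulk properties are collected in Sec.~III. Section IV contains the new results, for the periodic slab (Sec.~IV A) and for hard walls (Sec.~IV B). Section V gives a summary.

\section{The ideal Bose gas with linear S-O coupling}

We use wave vectors and set $\hbar^2/2m=1$, so that $\beta=1/k_BT=\lambda^2/4\pi$, where $\lambda$ is the thermal wavelength. The one-particle Hamiltonian and its two branches are
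\begin{equation}
H=p^2+2\,\vec\sigma\cdot A\vec p\;,\qquad E_\pm(\vec p)=p^2\pm2|A\vec p|\;.
\end{equation}
Here $\vec\sigma$ are the Pauli matrices and $A\neq0$ is any real $3\times d$ matrix, with $d\in\{2,3\}$. We choose axes in which
\[
|A\vec p|^2=\sum_i\kappa_i^2p_i^2\;,\qquad \kappa\equiv\kappa_1\geq\dots\geq\kappa_d\geq0\;.
\]
Two integers will matter: the rank $r$ of $A$, and the number $\nu$ of the $\kappa_i$ that equal $\kappa$. The Rashba coupling of Ref.~\cite{NJ} has $r=\nu=2$, and its dimensionless strength is $x_0=\kappa\lambda/(2\sqrt\pi)$. Weyl coupling has $r=\nu=3$. Unequal mixtures of Rashba and Dresselhaus terms have $r=2$, $\nu=1$, and the equal mixture has $r=1$.

The gas fills a slab of thickness $D$ and area $L^{d-1}$, with an arbitrary unit normal $\hat n$. In terms of the grand potential $\Omega$ and its bulk density $\omega_b$, the surface free energy and the Casimir force per unit area are
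\begin{equation}
\omega_s=\lim_{L\to\infty}\frac{\Omega}{L^{d-1}}-D\omega_b\;,\qquad F=-\frac{\partial\omega_s}{\partial D}\;.
\end{equation}
The derivative is taken at fixed $T$ and chemical potential, and $F<0$ means attraction. Below, $C$ and $C'$ denote positive constants independent of $D$, and $\simeq$ means that the ratio of the two sides tends to one. The Bose functions are $g_s(z)=\sum_{j\geq1}z^j/j^s$.

\section{Bulk states and condensation}

With periodic boundary conditions the populations of the two branches are conserved separately. Following Refs.~\cite{NJ,JN}, the upper branch may then be given its own fugacity $z\leq1$. Near $\vec p=0$ the energy $E_+$ is linear in $r$ directions and quadratic in the others. Hence $1/E_+$ is locally integrable whenever $d+r>2$, which is always the case here. The upper branch therefore condenses, at $z=1$, for every $A\neq0$.

If the branches exchange particles, there is a single chemical potential $\mu$, which is bounded by the bottom of the lower branch. We write
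\begin{equation}
\mu=-\kappa^2-\xi^{-2}\;,\qquad
\varepsilon(\vec p)\equiv E_-(\vec p)+\kappa^2=(p-\kappa)^2+2\left(\kappa p-|A\vec p|\right)\geq0\;.
\end{equation}
The function $\varepsilon$ vanishes on the sphere $\mathcal M$ of radius $\kappa$ in the space of the first $\nu$ coordinates. For $\nu=1$ this is a pair of points. The codimension of $\mathcal M$ is
\[
c=d-\nu+1\;.
\]
The normal space at a point of $\mathcal M$ is spanned by the radial direction and the axes $i>\nu$. For a small displacement $\vec y$ in this space,
\begin{equation}
\varepsilon=\vec y\cdot B\vec y+O(y^3)\;,\qquad B=\mathrm{diag}(1,e_{\nu+1},\dots,e_d)\;,\qquad e_i=1-\kappa_i^2/\kappa^2>0\;.
\label{B}
\end{equation}
Since $\varepsilon\simeq p^2$ at infinity, it follows that $\varepsilon(\vec p)\geq C\dist(\vec p,\mathcal M)^2$ everywhere.

The singular part of the density $\rho$ is proportional to $\int d^cy/(\xi^{-2}+\vec y\cdot B\vec y)$. A modulated condensate thus forms at $T>0$ only for $c=3$, that is, for $d=3$ and $\nu=1$. In the other cases $\xi$ is finite but grows without bound with $\rho$. For Rashba coupling in $d=3$ the growth is exponential, $\ln(\kappa\xi)\simeq\rho\lambda^2/2\kappa$. A degenerate gas therefore has a wide range of separations $\lambda,\kappa^{-1}\ll D\lesssim\xi$ even when it does not condense.

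\section{Casimir effect}

We begin with the setting of Ref.~\cite{NJ}, the upper branch in a periodic slab, and then turn to the full gas between hard walls.

\subsection{Periodic slab}

\subsubsection{Sign of the force}

Expanding $\ln(1-ze^{-\beta E_+})$ and applying Poisson summation to $\hat n\cdot\vec p\in(2\pi/D)\mathbb Z$ gives
\begin{equation}
\beta\omega_s=-2D\sum_{l,j\geq1}\frac{z^j}{j}K_{j\beta}(lD)\;,\qquad
K_t(R)=\int\frac{d^dp}{(2\pi)^d}\,e^{iR\hat n\cdot\vec p-tE_+(\vec p)}\;.
\label{poisson}
\end{equation}
The subordination formula \cite{SW}, $e^{-2s}=\int_0^\infty du\,(\pi u)^{-1/2}e^{-u-s^2/u}$ for $s\geq0$, is now used with $s=t|A\vec p|$. It turns $K_t$ into a positive mixture of Gaussians:
\begin{equation}
K_t(R)=\int_0^\infty\frac{du\,e^{-u}}{\sqrt{\pi u}}\;
\frac{\exp\left(-R^2\,\hat n\cdot Q^{-1}\hat n/4\right)}{(4\pi)^{d/2}\sqrt{\det Q}}\;,\qquad
Q=t+\frac{t^2}{u}A^TA\;.
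\label{mix}
\end{equation}
Poisson summation may be done Gaussian by Gaussian. All terms are positive, so the interchanges leading to Eq.~(\ref{poisson}) are legitimate.

Put $\tau=\hat n\cdot Q^{-1}\hat n/4\pi$ and $t=j\beta$. Then
\begin{equation}
\beta\omega_s=-\sum_{j\geq1}\frac{z^j}{j}\int_0^\infty\frac{du\,e^{-u}}{\sqrt{\pi u}}\;
\frac{h(D\sqrt\tau)}{(4\pi)^{d/2}\sqrt{\tau\det Q}}\;,
\label{hrep}
\end{equation}
where, by the Jacobi identity,
\begin{equation}
h(y)=2y\sum_{l\geq1}e^{-\pi l^2y^2}=1-y+2\sum_{l\geq1}e^{-\pi l^2/y^2}\;.
\end{equation}
The function $ye^{-sy^2}$ is strictly convex where $sy^2>3/2$, and $e^{-s/y^2}$ is strictly convex where $s/y^2>3/2$. As $\pi>3/2$, the first series shows that $h''>0$ for $y\geq1$, and the second shows it for $y\leq1$. Moreover $h(0)=1$, $h'(0)=-1$ and $h(\infty)=0$. Thus $0<h<1$ and $-1<h'<0$.

The product $4\pi\tau\det Q$ is the determinant of $Q$ compressed to the wall plane, which is at least $t^{d-1}$. Also $\det Q\geq t^d$. Hence Eq.~(\ref{hrep}) and its $D$-derivative converge even at $z=1$. We conclude that, for every $A$, $\hat n$, $T$, $D$ and $0<z\leq1$,
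\begin{equation}
\omega_s<0\;,\qquad F<0\;,\qquad |F|\ \text{is strictly decreasing in } D\;.
\label{sign}
\end{equation}
Because $F$ is monotone, the large-$D$ laws derived below at fixed $\hat n$ may be differentiated to give the force (monotone density theorem \cite{BGT}).

\subsubsection{Large separations}

The orientation enters through a number $w$ and a length $a$:
\begin{equation}
w^2=\sum_{i>r}n_i^2\;,\qquad a^2=\sum_{i\leq r}\frac{n_i^2}{\kappa_i^2}\;.
\end{equation}
So $w$ is the size of the component of $\hat n$ along the uncoupled directions, and $w=0$ whenever $r=d$. We also define
\[
\eta=\frac{d+r}{2}\;,\qquad\alpha=\frac{r+1}{2}\;,\qquad
\mathcal N=\frac{\Gamma(\alpha)}{(4\pi)^{d/2}\sqrt\pi\,\kappa_1\cdots\kappa_r}\;.
\]
The eigenvalues of $Q$ are $t$ for $i>r$, and $(t^2\kappa_i^2/u)(1+u\epsilon_i)$ for $i\leq r$, where $\epsilon_i=1/(t\kappa_i^2)$. Setting $\epsilon_i=0$ in Eq.~(\ref{mix}) yields
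\begin{equation}
\tilde K_t(R)=\mathcal N\,t^{-\eta}\left(1+\frac{a^2R^2}{4t^2}\right)^{-\alpha}e^{-w^2R^2/4t}\;.
\end{equation}

To control this replacement, let $Y_i=R^2n_i^2/(4t^2\kappa_i^2)$, $Y=\sum_{i\leq r}Y_i$ and $N=(1+Y)/\epsilon_r$. With $u=v/(1+Y)$ we have exactly
\begin{equation}
\frac{K_t}{\tilde K_t}=\int_0^\infty\frac{dv\,v^{\alpha-1}}{\Gamma(\alpha)}
\prod_{i\leq r}(1+u\epsilon_i)^{-1/2}\,
\exp\Big(-u-\sum_{i\leq r}\frac{uY_i}{1+u\epsilon_i}\Big)\;,
\end{equation}
and $u\epsilon_i\leq v/N$. The product lies between $1-rv/2N$ and $1$. The exponential is at least $e^{-v}$. For $v<N$ it is at most
\[
e^{-v/(1+v/N)}\leq e^{-v}+(v^2/N)\,e^{-v/2}\;.
\]
For $v>N$ it is at most $e^{-u/2-N/2}$, so this range contributes no more than $(2\epsilon_rN)^\alpha e^{-N/2}$. Since $t\geq\beta$, the parameter $\epsilon_r$ is bounded, and therefore
\begin{equation}
\left|\frac{K_t}{\tilde K_t}-1\right|\leq\frac CN\;,\qquad
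N=\kappa_r^2\left(t+\frac{a^2R^2}{4t}\right)\geq\kappa_r^2\max(t,aR)\;.
\end{equation}

If $w^2\leq1/2$, then $a^2\geq1/(2\kappa^2)$, and every term in Eq.~(\ref{poisson}) has relative error $O(1/R)$.

If $w^2>1/2$ and $z=1$, the error in the sum over $j$ is at most
\[
C\sum_jj^{-\eta-2}e^{-R^2/8j\beta}=O(R^{-2\eta-2})\;.
\]
The sum itself exceeds $C'R^{-2\eta}$, as the terms with $R^2\leq j\beta\leq2R^2$ show.

Thus, at $z=1$ and uniformly in the orientation,
\begin{equation}
\beta\omega_s=-2D\left[1+O(1/D)\right]\sum_{l,j\geq1}\frac1j\,\tilde K_{j\beta}(lD)\;.
\label{uniform}
\end{equation}
For $w=0$ the same holds at any fugacity, with $z^j$ inserted. For Rashba coupling with $w=0$, Eq.~(\ref{uniform}) reduces to the double sums of Ref.~\cite{NJ}, now with an error estimate.

\subsubsection{Exponents and amplitudes}

The product $t^\eta\tilde K_t$ is nondecreasing in $t$. Hence
\[
\tilde K_{j\beta}/(j\beta)\leq2^{\eta+1}\tilde K_t/t\qquad\text{for } j\beta\leq t\leq(j+1)\beta\;.
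\]
The sum over $j$ is therefore the integral of a step function dominated by a multiple of $\tilde K_t/t$. After rescaling $t$ by $R^2$ or by $R$, the steps shrink as $R\to\infty$. By dominated convergence we may replace $\sum_j1/j$ with $\int_0^\infty dt/t$ whenever the rescaled integrand has an integrable bound. The same bound dominates the sum over $l$.

For fixed $w>0$ we rescale $t$ by $R^2$. The factor containing $a$ tends to one, and
\begin{equation}
\beta\omega_s\simeq-\frac{2^{2\eta+1}\mathcal N\,\Gamma(\eta)\,\zeta(d+r)}{w^{d+r}\,D^{\,d+r-1}}\;.
\label{generic}
\end{equation}

Next let $D\to\infty$ and $w\to0$ with $X=w^2D/2a$ fixed, which includes the case $w=0$. The substitution $t=aR/2y$ gives
\begin{equation}
\beta\omega_s\simeq-\frac{2^{\eta+1}\mathcal N}{a^\eta D^{\eta-1}}\,\Psi(X)\;,\qquad
\Psi(X)=\int_0^\infty dy\,\frac{y^{\eta-1}\,g_\eta(e^{-Xy})}{(1+y^2)^\alpha}\;.
\label{cross}
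\end{equation}
The integrable bound exists for $d<r+2$, and then
\[
\Psi(0)=\frac{\zeta(\eta)\,\Gamma(\eta/2)\,\Gamma(\alpha-\eta/2)}{2\Gamma(\alpha)}\;.
\]
For large $X$ we have $\Psi\simeq\Gamma(\eta)\zeta(2\eta)X^{-\eta}$, which matches Eq.~(\ref{generic}).

The only remaining case is $d=3$, $r=1$, $w=0$. Here $\tilde K_t=\kappa/[2\pi^2(R^2+4\kappa^2t^2)]$. The sum over $j$ is harmonic up to $j\sim R/\kappa\beta$ and equals $\kappa[\ln(\kappa R)+O(1)]/(2\pi^2R^2)$. The decay thus acquires a logarithm. Table~\ref{tab1} lists all cases.

\begin{table}
\caption{Leading behavior of $-\beta\omega_s$ at large $D$ for the condensed upper branch in a periodic slab. For $r=d$ every orientation has $w=0$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$&$r$&$w>0$&$w=0$\\ \hline
2&1&$2\zeta(3)/(\pi\kappa w^3D^2)$&$\zeta(3/2)\sqrt{\kappa/(\pi D)}$\\
2&2&---&$\pi/(6\kappa_1\kappa_2a^2D)$\\
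3&1&$2\pi^2/(45\kappa w^4D^3)$&$\kappa\ln(\kappa D)/(6D)$\\
3&2&$3\zeta(5)/(\pi\kappa_1\kappa_2w^5D^4)$&$2^{3/2}\Gamma(5/4)^2\zeta(5/2)/(\pi^2\kappa_1\kappa_2a^{5/2}D^{3/2})$\\
3&3&---&$\zeta(3)/(2\pi\kappa_1\kappa_2\kappa_3a^3D^2)$
\end{tabular}
\end{ruledtabular}
\end{table}

For Rashba coupling in $d=3$, let $\theta$ be the angle between $\hat n$ and the S-O axis. Then $w=|\cos\theta|$ and $X=\kappa D\cos^2\theta/(2\sin\theta)$. The $D^{-4}$ law holds for every $\theta\neq\pi/2$, with an amplitude proportional to $|\cos\theta|^{-5}$. The $D^{-3/2}$ law is confined to the shrinking window $|\theta-\pi/2|\ll(\kappa D)^{-1/2}$.

The amplitudes for $d=2$ and for $\theta=0$ agree with Ref.~\cite{NJ}. For $\theta=\pi/2$ we find
\begin{equation}
\beta\omega_s\lambda^2\simeq-\frac{4\zeta(5/2)\Gamma(5/4)^2}{\pi^{7/4}x_0}\left(\frac{\lambda x_0}{D}\right)^{3/2}.
\end{equation}
The arXiv version of Ref.~\cite{NJ} has $\pi^{1/2}$ in place of $\pi^{7/4}$. The double sum given there also leads to $\pi^{7/4}$.

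For $w=0$ the long range of the force does not require a condensate. At fixed $z<1$ the factor $z^j$ allows us to take $R\to\infty$ term by term in Eq.~(\ref{uniform}), with the result
\begin{equation}
\beta\omega_s\simeq-\frac{2^{r+2}\mathcal N\,\zeta(r+1)\,\beta^{1-(d-r)/2}\,g_{(d-r)/2}(z)}{a^{r+1}D^r}\;.
\end{equation}
This tail is caused by the cusp of $E_+$.

Finally we consider weak Rashba coupling in $d=2$, where Ref.~\cite{NJ} found that the limits $\kappa\to0$ and $D\to\infty$ do not commute and examined the crossover numerically. Let $z=1$ and $D\to\infty$ at fixed $\kappa D$. By Eq.~(\ref{mix}), $t^2K_t$ increases with $t$, so the sum over $j$ again becomes an integral. For $R>0$, the integral $\int_0^\infty dt\,K_t(R)/t$ is the Fourier transform of $-\ln p-\ln(p+2\kappa)$. We write each logarithm as a Frullani integral and use the transform $t/[2\pi(t^2+R^2)^{3/2}]$ of $e^{-tp}$. This gives
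\begin{equation}
\beta\omega_sD\to-\frac1\pi\left[\zeta(2)+\int_0^\infty dy\,\frac{g_2(e^{-2\kappa Dy})}{(1+y^2)^{3/2}}\right].
\end{equation}
As $\kappa D$ grows, this function passes monotonically from $-2\zeta(2)/\pi$ to $-\zeta(2)/\pi$, the two limits found in Ref.~\cite{NJ}.

\subsection{Hard walls}

We now require both spinor components to vanish on the walls. Reflection changes the direction of $A\vec p$ and in general mixes the branches, so we use the single chemical potential $\mu=-\kappa^2-\xi^{-2}$. As in Ref.~\cite{MZ}, $\mu$ is that of a bulk reservoir, and $\xi\to\infty$ is the bulk condensation point when one exists. We do not consider the different path in which $\mu$ follows the ground state of the slab \cite{NPT}. In this subsection the constants may depend on $\hat n$.

\subsubsection{Exact expression for the force}

Fix a wave vector $\vec k$ parallel to the walls, and let $x\in[0,D]$ be the normal coordinate. Then $H-\mu$ acts as $P(-i\partial_x)$, where
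\begin{equation}
P(q)=p^2+\kappa^2+\xi^{-2}+2\,\vec\sigma\cdot A\vec p\;,\qquad\vec p=\vec k+q\hat n\;.
\end{equation}
With Dirichlet conditions, on an interval or a half-line, its spectrum lies in $[\xi^{-2},\infty)$. For complex $E$ outside this set, define
\[
G(x)=\int\frac{dq}{2\pi}\,e^{iqx}\,[P(q)-E]^{-1}\;.
\]
The matrix $G_0=G(0)$ is invertible, because either it is positive or its anti-Hermitian part is definite.

A solution of $(P-E)\psi=0$ that decays on a half-line is fixed by its value at the end point. Otherwise $E$ would be a Dirichlet eigenvalue. Consequently $G(\pm x)G_0^{-1}$ are semigroups for $x\geq0$:
\begin{equation}
G(x)=e^{-Zx}G_0\;,\qquad G(-x)=e^{-Z'x}G_0\;,\qquad(Z+Z')G_0=1\;.
\label{jump}
\end{equation}
The last relation expresses the jump of $\partial_xG$ at the origin. The eigenvalues of the $2\times2$ matrices $Z$ and $Z'$ have positive real parts.

The matrix solution with $\psi(0)=0$ and $\partial_x\psi(0)=1$ is $\psi(x)=(e^{Z'x}-e^{-Zx})G_0$. Hence
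\begin{equation}
\det\psi(D)=\det G_0\;e^{D\tr Z'}\,\Delta(E)\;,\qquad
\Delta(E)=\det\left(1-e^{-Z'D}e^{-ZD}\right).
\label{GY}
\end{equation}
The left-hand side is entire in $E$, and its zeros are the Dirichlet eigenvalues, counted with multiplicity. This is the Gel'fand-Yaglom characteristic function for systems \cite{GY}. (The first-derivative term in $P$ is removed by the unitary factor $e^{-ix\vec\sigma\cdot A\hat n}$, which brings the operator to the form treated there.) The contribution of $\vec k$ to $\beta\Omega$ is thus
\[
\frac1{2\pi i}\oint dE\,\ln(1-e^{-\beta E})\,\partial_E\ln\det\psi(D)\;,
\]
taken around a wedge with vertex at $\xi^{-2}/2$ that encloses the spectrum. The first factor in Eq.~(\ref{GY}) gives a $D$-independent wall tension. The second gives the bulk term, linear in $D$.

To treat the third factor, put $\Lambda=(k^2+|E|)^{1/2}$ and rescale $q$ by $\Lambda$. As $\Lambda\to\infty$, with $\arg E$ bounded away from zero, the S-O term drops out. Both $Z/\Lambda$ and $Z'/\Lambda$ then approach the scalar $(k^2-E)^{1/2}/\Lambda$, whose real part is bounded below. So $\ln\Delta$ decays exponentially in $\Lambda$. We may therefore integrate by parts and open the wedge, collecting the poles of the Bose factor at $E_j=2\pi ij/\beta$. This gives the Lifshitz-type formula
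\begin{equation}
\beta F=-\int\frac{d^{d-1}k}{(2\pi)^{d-1}}\sum_{j\in\mathbb Z}\partial_D\ln\Delta(E_j)\;.
\label{lifshitz}
\end{equation}

For $j\neq0$, the polynomial $\det[P(q)-E_j]$ has no real zeros even at $\xi=\infty$. The matrices $Z$ and $Z'$ are therefore continuous in $\vec k$ and $\xi^{-2}$ up to that limit. Combining compactness with the large-$\Lambda$ behavior, we get
\[
\|Z\|,\|Z'\|\leq C\Lambda\;,\qquad\|e^{-ZD}\|,\|e^{-Z'D}\|\leq Ce^{-C'\Lambda D}\;,
\]
uniformly in $\vec k$, $j\neq0$ and $\xi^{-1}\leq\kappa$. All terms with $j\neq0$ together are thus exponentially small in $D$, uniformly as $\xi\to\infty$.

\subsubsection{The static term}

At $E=0$ we have $G_0>0$ and $G(-x)=G(x)^\dagger$. Equation (\ref{jump}) becomes the Lyapunov equation $ZG_0+G_0Z^\dagger=1$. Write $U(x)=e^{-Zx}$. Then $\partial_x(UG_0U^\dagger)=-UU^\dagger$, and
\begin{equation}
\Delta(0)=\frac{\det[G_0-U(D)G_0U(D)^\dagger]}{\det G_0}=\frac{\det W}{\det G_0}\;,\qquad
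W=\int_0^Ddx\,U(x)U(x)^\dagger\;.
\end{equation}
It follows that
\begin{equation}
f(\vec k)\equiv\partial_D\ln\Delta(0)=\tr\left[W^{-1}U(D)U(D)^\dagger\right]>0\;.
\label{f}
\end{equation}
The static term is attractive mode by mode, at every $D$. This resembles the theorem of Kenneth and Klich \cite{KK}, but no mirror symmetry has been assumed.

We also need an upper bound. The eigenvalues of $Z$ are $-iq_1$ and $-iq_2$, where $q_{1,2}$ are the zeros of $\det P$ in the upper half-plane. Let $\gamma_i=\mathrm{Im}\,q_i$ and
\[
\delta^2=\xi^{-2}+\min_q\varepsilon(\vec k+q\hat n)\;.
\]
For real $q$ and $\gamma$, the Hermitian part of $P(q+i\gamma)$ is $P(q)-\gamma^2$, which is positive definite if $|\gamma|<\delta$. Thus $\gamma_i\geq\delta$. By Sec.~III, $\delta\geq C\dist(\vec k,\mathcal M_\parallel)$, where $\mathcal M_\parallel$ is the projection of $\mathcal M$ on the wall plane.

The next step is an elementary Tur\'an-type estimate for exponential sums (compare Ref.~\cite{Nazarov}). The Cayley-Hamilton theorem for $U(s)$ gives
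\[
U(D)=(e^{iq_1s}+e^{iq_2s})\,U(D-s)-e^{i(q_1+q_2)s}\,U(D-2s)\;.
\]
By the Cauchy-Schwarz inequality, for any spinor $\phi$,
\[
|U(D)^\dagger\phi|^2\leq5e^{-2\delta s}\left(|U(D-s)^\dagger\phi|^2+|U(D-2s)^\dagger\phi|^2\right).
\]
Averaging over $D/4\leq s\leq D/2$ yields $U(D)U(D)^\dagger\leq(20/D)\,e^{-\delta D/2}\,W$. Therefore
\begin{equation}
0<f(\vec k)\leq\frac{40}{D}\,e^{-\delta D/2}\leq\frac{40}{D}\,e^{-CD\dist(\vec k,\mathcal M_\parallel)}\;.
\label{dom}
\end{equation}
This bound remains valid where $q_1$ and $q_2$ collide.

\subsubsection{Scaling limit}

Let $D\to\infty$ with $D/\xi\to\varkappa\in[0,\infty)$, at fixed $T$, $A$ and $\hat n$. By Eq.~(\ref{dom}), only wave vectors within $O(1/D)$ of $\mathcal M_\parallel$ matter. This set has codimension $c-1$ in the wall plane, so the force is $O(D^{-c})$.

For $\vec p_0\in\mathcal M$, let $\vec n_\perp$ be the projection of $\hat n$ on the normal space at $\vec p_0$, and define
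\begin{equation}
b(\vec p_0)=\vec n_\perp\cdot B\vec n_\perp=\frac{(\hat n\cdot\vec p_0)^2}{\kappa^2}+\sum_{i>\nu}e_in_i^2\;.
\end{equation}
This vanishes only where $\hat n$ is tangent to $\mathcal M$. Such points project onto the rim of $\mathcal M_\parallel$ when $\nu=d$. For $d=3$ and $\nu=2$ they occur only if the ring is seen edge-on, and they project onto the two ends of the resulting segment. By Eq.~(\ref{dom}), a neighborhood of width $\epsilon$ of these projections contributes $O(\epsilon D^{-c})$. We remove it and let $\epsilon\to0$ at the end.

On the remaining region $b$ is bounded below. There we parametrize $\vec k$ as the projection of $\vec p_0+\vec y$, where $\vec y$ lies in the normal space at $\vec p_0$ and satisfies $\vec y\cdot B\vec n_\perp=0$. Each $\vec k$ near $\mathcal M_\parallel$ has one or two such representations. If there are two, their points $\vec p_0$ are a finite distance apart.

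Write $B^{1/2}\vec y=\sqrt b\,\vec t/D$, with $\vec t\in\mathbb R^{c-1}$. In the variables $B^{1/2}\vec y$, a step $dq$ along $\hat n$ has length $\sqrt b\,dq$ and is orthogonal to $\vec t$. Comparing the two expressions for the volume element $d^dp=d^{d-1}k\,dq$ gives
\begin{equation}
d^{d-1}k\simeq\frac{b^{c/2}}{\sqrt{\det B}}\,\frac{dS\,d^{c-1}t}{D^{c-1}}\;.
\label{jac}
\end{equation}
Here $dS$ is the surface measure on $\mathcal M$, or the counting measure if $\nu=1$.

For real $q$, $\det P=(\xi^{-2}+\varepsilon)(E_+-\mu)$, and the second factor is at least $\kappa^2$. The first factor is analytic near $\mathcal M$. By Eq.~(\ref{B}), along the line $\vec p_0+\vec y+q\hat n$ it equals $\xi^{-2}+\vec y\cdot B\vec y+bq^2$ up to cubic terms. At fixed $\vec t$, each representation of $\vec k$ thus supplies one root $q_i$ close to the real axis, with
\begin{equation}
\gamma_iD\to\sqrt{t^2+\varkappa^2/b}\;.
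\label{root}
\end{equation}
If there is only one representation, the other root stays a finite distance from the real axis. In both cases $q_1\neq q_2$, and $|q_1-\bar q_2|$ is bounded below.

We can now diagonalize $Z=S\,\mathrm{diag}(-iq_1,-iq_2)\,S^{-1}$. The matrix $S^{-1}W(S^{-1})^\dagger$ has entries $M_{il}I_{il}$, where
\[
M=S^{-1}(S^{-1})^\dagger>0\;,\qquad I_{il}=\int_0^Ddx\,e^{i(q_i-\bar q_l)x}\;.
\]
Hence
\begin{equation}
f=\partial_D\ln\left(I_{11}I_{22}-\varrho\,|I_{12}|^2\right),\qquad
\varrho=\frac{|M_{12}|^2}{M_{11}M_{22}}<1\;.
\end{equation}
The number $\varrho$ measures the mixing of the two modes and does not depend on $D$. We have $I_{12}=O(1)$ and $|\partial_DI_{12}|=e^{-(\gamma_1+\gamma_2)D}$.

If both roots are close to the real axis, $I_{11}I_{22}$ is of order $D^2$. If only one is, $I_{11}I_{22}$ is of order $D$ and $\partial_DI_{12}$ is exponentially small. In either case the mixing term changes $f$ only by $O(D^{-2})$, so that
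\begin{equation}
Df=\chi(\gamma_1D)+\chi(\gamma_2D)+O(1/D)\;,\qquad\chi(y)=\frac{2y}{e^{2y}-1}\;.
\label{point}
\end{equation}

We insert Eqs.~(\ref{jac}), (\ref{root}) and (\ref{point}) into Eq.~(\ref{lifshitz}). Equation (\ref{dom}) provides the integrable bound $40e^{-C|\vec t|}$ for $Df$, and dominated convergence gives
\begin{equation}
\lim\,D^c\beta F=-\frac1{\sqrt{\det B}}\int_{\mathcal M}\frac{dS}{(2\pi)^{\nu-1}}\;b^{c/2}\,\varphi_c\!\left(\frac{\varkappa}{\sqrt b}\right),
\label{main}
\end{equation}
where
\begin{equation}
\varphi_c(y)=\int\frac{d^{c-1}t}{(2\pi)^{c-1}}\,\chi\big(\sqrt{t^2+y^2}\big)\;.
\end{equation}
The right-hand side of Eq.~(\ref{main}) is strictly negative, so the full force is attractive in the scaling regime. The function $\varphi_c$ is the Dirichlet scaling function of an ordinary ideal Bose gas in $c$ dimensions. For $D\ll\xi$ one needs
\[
\varphi_1(0)=1\;,\qquad\varphi_2(0)=\pi/12\;,\qquad\varphi_3(0)=\zeta(3)/4\pi\;.
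\]
The integrals over $\mathcal M$ are then elementary and are listed in Table~\ref{tab2}.

\begin{table}
\caption{Leading behavior of $-\beta F$ between hard walls for $D\to\infty$ and $D/\xi\to0$. Here $\theta$ is the angle between $\hat n$ and the third axis. For $\nu=1$, $b=n_1^2+\sum_{i>1}e_in_i^2$.}
\label{tab2}
\begin{ruledtabular}
\begin{tabular}{cccc}
$d$&coupling&$c$&$-\beta F$\\ \hline
2&$\kappa_1=\kappa_2$ (Rashba)&1&$2\kappa/(\pi D)$\\
2&$\kappa_1>\kappa_2$&2&$\pi b/(6\sqrt{e_2}\,D^2)$\\
3&$\kappa_1=\kappa_2=\kappa_3$ (Weyl)&1&$\kappa^2/(2\pi D)$\\
3&$\kappa_1=\kappa_2>\kappa_3$&2&$\pi\kappa(\sin^2\theta+2e_3\cos^2\theta)/(24\sqrt{e_3}\,D^2)$\\
3&$\kappa_1>\kappa_2$&3&$\zeta(3)\,b^{3/2}/(2\pi\sqrt{e_2e_3}\,D^3)$
\end{tabular}
\end{ruledtabular}
\end{table}

In particular, for pure Rashba coupling in $d=3$ and $D\ll\xi$,
\begin{equation}
F\simeq-k_BT\,\frac{\pi\kappa\,(1+\cos^2\theta)}{24\,D^2}\;.
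\end{equation}
This decays more slowly than the $D^{-5}$ and $D^{-5/2}$ forces of the periodic upper branch, and more slowly than the $D^{-3}$ force of the ordinary Bose gas. The last row of Table~\ref{tab2} gives the force at the bulk chemical potential of the modulated condensate.

Three checks are available.
\begin{itemize}
\item For Rashba coupling at $\theta=0$ the problem separates. At $\xi=\infty$ the lower branch has $\gamma=|k-\kappa|$, and $\int d^2k\,\chi(\gamma D)/(4\pi^2D)\simeq\pi\kappa/(12D^2)$, as required.
\item For $r=1$ the coupling can be gauged away, and $b=e_i=1$. In $d=3$ we recover twice the one-component Dirichlet force of Ref.~\cite{MZ}.
\item For Weyl coupling the force is twice Uchida's value $-k_BT\kappa^2/(4\pi D)$ for a real scalar field with a sphere of soft modes and strong anchoring \cite{Uchida}. The factor of two is that expected for a complex field.
\end{itemize}

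\section{Summary}

We have determined the thermal Casimir force of the ideal Bose gas for every S-O coupling linear in momentum and every orientation of the walls, in two settings.

For the upper branch in a periodic slab, the force is attractive and monotone at all separations. Its decay is fixed by the rank $r$ of the coupling. In the condensed state the energy exponent is $d+r-1$ if the wall normal has a component along an uncoupled direction. Otherwise it is $(d+r)/2-1$, with a logarithmic correction for $d=3$, $r=1$. The three exponents of Ref.~\cite{NJ} are special cases, and the noninteger one is unstable against any tilt of the walls.

Between hard walls the decay is fixed instead by the geometry of the minima of the lower branch. For $D\lesssim\xi$ the force is attractive and of order $D^{-c}$, with the scaling function (\ref{main}). The slowest decay occurs for couplings that prevent condensation.

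For hard walls we have proved attraction at all $D$ only for the static term. The sign of the total force at separations comparable to $\lambda$ remains open. Interparticle interactions, which can lift the degeneracy of the minima, have not been included.

\end{document}
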